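\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bsx}{{\boldsymbol{x}}}
\newcommand{\bsy}{{\boldsymbol{y}}}
\newcommand{\bsz}{{\boldsymbol{z}}}
\newcommand{\bsh}{{\boldsymbol{h}}}
\newcommand{\bst}{{\boldsymbol{t}}}
\newcommand{\bsb}{{\boldsymbol{b}}}
\newcommand{\bsc}{{\boldsymbol{c}}}
\newcommand{\bsnu}{{\boldsymbol{\nu}}}
\newcommand{\bsbeta}{{\boldsymbol{\beta}}}
\newcommand{\bstheta}{{\boldsymbol{\theta}}}
\newcommand{\bsomega}{{\boldsymbol{\omega}}}
\newcommand{\bszero}{{\boldsymbol{0}}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbE}{\mathbb{E}}
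\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\setv}{\mathfrak{v}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\amin}{a_{\min}}
\newcommand{\amax}{a_{\max}}
\newcommand{\kmax}{\kappa_{\max}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\title{Optimal quasi-Monte Carlo rates for a semi-linear parabolic model of tumor growth with uniform and lognormal random coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how accurately the expected solution of a reaction-diffusion model of tumor growth can be computed from $N$ solves, uniformly in the number of random variables. For uniform random fields with $p$-summable fluctuations, Gilbert, Kuo, Nuyens, Pash, Sloan and Willcox proved the quasi-Monte Carlo (QMC) rate $N^{-\min(1-\delta,\,1/p-1/2)}$. Under the same hypotheses, we construct digital nets from Goppa codes whose deterministic error is $\calO(N^{-(2/p-1)+\delta})$ for every $p\in(0,1)$. No deterministic rule has a better exponent. For randomized rules with arbitrary weights, we show that the best exponent is $2/p-1/2$. For lognormal fields, which were left open, we prove a dichotomy. Lattice rules converge like $N^{-1+\delta}$ in every fixed dimension, but a dimension-independent rate better than that of Monte Carlo is possible if and only if the fluctuations decay exponentially.
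\end{abstract}

\noindent\textbf{Key words.} uncertainty quantification, quasi-Monte Carlo methods, Fisher--KPP equation, Goppa codes, lognormal random fields, lower bounds

\medskip
\noindent\textbf{MSC codes.} 65D30, 65D32, 65Y20, 35K58, 92C50

\section{Introduction}

Forecasts of tumor growth rest on coefficients inferred from a few noisy images, so a forecast needs an account of its uncertainty. Once the coefficients are modeled as random fields, the basic task is to compute an expectation over very many variables. Each evaluation of the integrand costs one solve of a nonlinear partial differential equation (PDE). What matters is how the error decreases with the number $N$ of solves.

We study this question for the model analyzed by Gilbert, Kuo, Nuyens, Pash, Sloan and Willcox \cite{GKNPSW}. Let $\beta_j$ bound the $j$th term in the expansion of the random fields. For uniform fields with $\bsbeta\in\ell^p$, $0<p<1$, their main result \cite[Theorem~4.2]{GKNPSW} is that randomly shifted lattice rules have root-mean-square error $\calO(N^{-\min(1-\delta,\,1/p-1/2)})$, uniformly in the number $s$ of variables. For lognormal fields they give numerical evidence, raise the possibility that the same rate holds, and leave the theory open.

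Better rates are known for integrands as smooth as those of the uniform model. Interlaced polynomial lattice rules reach $N^{-1/p}$ \cite{DKLNS,DLS} and remain the standard tool, see e.g., \cite{RS}. To our knowledge this is the best rate proved for quasi-Monte Carlo (QMC) rules, that is, rules with equal weights. Zech and Schwab \cite{ZS} reach $N^{-(2/p-1)}$ with Smolyak rules, whose weights have both signs. For \emph{linear} elliptic problems with lognormal coefficients, algebraic decay of $\bsbeta$ suffices to beat Monte Carlo uniformly in $s$ \cite{GKNSSS}; see \cite{DLC,POH} for recent extensions.

We prove the following.
\begin{enumerate}
\item For uniform fields, digital nets built from Goppa codes have deterministic error $\calO(N^{-(2/p-1)+\delta})$ (Theorem~\ref{thm:net}). For every $p\in(0,1)$ this improves on \cite{GKNPSW} and on the rate $1/p$. For the decay $\beta_j\asymp j^{-2}$ used in the experiments of \cite{GKNPSW}, the exponent rises from almost $1$ to almost $3$.
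\item A randomized rule with signed weights has root-mean-square error $\calO(N^{-(2/p-1/2)})$ (Theorem~\ref{thm:random}). The exponents $2/p-1$ and $2/p-1/2$ are optimal for this PDE among all deterministic and all randomized quadrature rules, respectively (Theorem~\ref{thm:lower}).
\item For lognormal fields, lattice rules converge like $N^{-1+\delta}$ for every fixed $s$. They do so uniformly in $s$ if $\bsbeta$ decays superexponentially, and they beat the rate $N^{-1/2}$ uniformly in $s$ if $\bsbeta$ decays exponentially (Theorem~\ref{thm:log-upper}).
\item If $\bsbeta$ does not decay exponentially, no rule with polynomially bounded weights beats the rate $N^{-1/2}$ uniformly in $s$ (Theorem~\ref{thm:log-lower}). Thus the lognormal analogue of \cite[Theorem~4.2]{GKNPSW} is false, for every $p$.
\end{enumerate}

The lognormal upper bounds need a new regularity estimate. The bounds in \cite[Theorem~3.1]{GKNPSW} contain powers of $e^{\kmax T}$, where $\kmax$ is the largest proliferation rate, and this factor has no finite moments when $\kappa$ is lognormal. Theorem~\ref{thm:holo} replaces it by a polynomial in $\kmax$, for coefficients that are only bounded and measurable. Its proof combines the relative entropy method \cite{MMP} with the use of convex functions to handle complex diffusion coefficients, as in \cite{CD}. The implicit function argument for holomorphy is that of \cite{CCS}.

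Several other ideas are borrowed. The codes are Goppa's \cite{Goppa}, with locators of higher degree as in \cite{BS}, and Kuperberg \cite{Kup} used BCH codes for cubature of fixed degree. Walsh coefficients were bounded by dyadic differences in \cite{Yos}. Theorem~\ref{thm:random} applies random selection of terms \cite{RG} to a sparse grid of the kind used in \cite{ZS}. Random choice among good generating vectors appears in \cite{KKNU}. Theorem~\ref{thm:log-lower} uses moving subsolutions \cite{AW}, the difficulty of approximating radial functions by ridge functions (compare \cite{ES}), and the catalecticant rank bound (see \cite{Rez}).

Section~\ref{sec:form} sets up the problem and Section~\ref{sec:reg} proves the regularity estimate. Sections~\ref{sec:unif} and~\ref{sec:logn} treat uniform and lognormal fields, and Section~\ref{sec:concl} lists what remains open.

\section{Problem formulation}\label{sec:form}

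\subsection{Governing equation}

Let $\Omega\subset\bbR^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain and let $I=[0,T]$. The tumor volume fraction solves
\begin{equation}\label{eq:pde}
 \partial_t u-\nabla\cdot(a\nabla u)=\kappa\,u(1-u)-fu\quad\mbox{in }\Omega\times I,\qquad u(\cdot,0)=u_0,
\end{equation}
with homogeneous Neumann boundary conditions. The data are measurable, the coefficients may depend on $\bsx$ and $t$, and
\begin{equation}\label{eq:data}
 0\le u_0\le1,\qquad 0\le f\le f_{\max},\qquad 0<\amin\le a\le\amax,\qquad 0\le\kappa\le\kmax .
\end{equation}

\subsection{Functional framework}

Write $H^1=H^1(\Omega)$, and let $\|\cdot\|_r$ be the norm of $L^r(\Omega)$, except that $\|\cdot\|_\infty$ is taken over $\Omega\times I$. Weak solutions are sought in the Hilbert space
\[
 \calX:=\{v\in L^2(I;H^1):\partial_tv\in L^2(I;(H^1)^*)\}\subset C(I;L^2(\Omega)),
\]
complexified when needed. Since $d\le3$, the embedding $H^1\subset L^6(\Omega)$ gives
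\begin{equation}\label{eq:sob}
 \|v\|_4\le\theta_1\|v\|_{H^1},\qquad
 \|v\|_4^2\le C\|v\|_2^{1/2}\|v\|_{H^1}^{3/2},\qquad
 \|v\|_3^3\le C\|v\|_2^{3/2}\|v\|_{H^1}^{3/2}.
\end{equation}
We use two known results.
\begin{itemize}
\item[(A)] Under \eqref{eq:data}, problem \eqref{eq:pde} has a unique weak solution $u\in\calX$, and $0\le u\le1$ \cite[Theorem~2.1]{GKNPSW}.
\item[(B)] Let $\tilde a\in L^\infty(\Omega\times I)$ and $b\in L^\infty(I;L^2(\Omega))$ be complex, with $\operatorname{Re}\tilde a\ge c>0$. Then $v\mapsto(\partial_tv-\nabla\cdot(\tilde a\nabla v)+bv,\ v(\cdot,0))$ is an isomorphism from $\calX$ onto $L^2(I;(H^1)^*)\times L^2(\Omega)$. Its inverse is bounded in terms of $\Omega$, $T$, $c$ and the norms of $\tilde a$ and $b$. This is Lions' theorem \cite[Chapter~XVIII]{DL}; boundedness of the form and G\aa rding's inequality follow from \eqref{eq:sob}.
\end{itemize}

\subsection{Random fields and quadrature rules}

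Let $\bsbeta$ be a positive summable sequence, and let $\psi_j,\xi_j$ be real functions with $\|\psi_j\|_\infty\le\beta_j$ and $\|\xi_j\|_\infty\le\beta_j$ for $j\ge1$. The \emph{uniform model} is
\[
 a^\bsy=\psi_0+\sum_{j\ge1}y_j\psi_j,\qquad \kappa^\bsy=\xi_0+\sum_{j\ge1}y_j\xi_j,
\]
with $\bsy$ uniformly distributed on $U=[-\frac12,\frac12]^\bbN$, and with bounds \eqref{eq:data} independent of $\bsy$. The \emph{lognormal model} is
\[
 a^\bsy=\psi_0+\exp\Big(\sum_{j\ge1}y_j\psi_j\Big),\qquad \kappa^\bsy=\xi_0+\exp\Big(\sum_{j\ge1}y_j\xi_j\Big),
\]
with independent standard normal $y_j$ and bounded $\psi_0,\xi_0\ge0$. In \cite{GKNPSW}, $\xi_j=0$ for odd $j$ and $\psi_j=0$ for even $j$. Our upper bounds do not need this, and our counterexamples respect it.

Let $u_s^\bsy$ be the solution with $y_j$ set to zero for $j>s$; in the uniform model we allow $s=\infty$. A \emph{quadrature rule} is a finite sum $Q(g)=\sum_iw_i\,g(\bsy^{(i)})$ whose nodes and real weights may be random. Its error is
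\[
 \err(Q,g):=\big(\bbE_Q\|\bbE[g]-Q(g)\|^2\big)^{1/2},
\]
where $\bbE_Q$ averages over the randomness of the rule, if any. The norm is that of $\calX$ for $g=u_s$. Upper bounds pass to quantities of interest $G\in\calX^*$, because $\err(Q,G(u_s))\le\|G\|_{\calX^*}\err(Q,u_s)$. Constants $c,C>0$ do not depend on $N$ or $s$.

\section{Parametric regularity}\label{sec:reg}

\subsection{Complex perturbations of the coefficients}

\begin{theorem}[holomorphic extension]\label{thm:holo}
There is $C_0\ge1$, depending only on $\Omega$ and $T$, with the following property. Assume \eqref{eq:data} and put
\[
 K:=\max(1,\kmax),\qquad q:=C_0\big(K+\log(1+1/\amin)\big),\qquad \varepsilon:=\frac1{64\,q^3}.
\]
For all complex $\dot a,\dot\kappa$ with $\|\dot a/a\|_\infty<\varepsilon$ and $\|\dot\kappa\|_\infty<\varepsilon K$, problem \eqref{eq:pde} with coefficients $\tilde a=a+\dot a$ and $\tilde\kappa=\kappa+\dot\kappa$ has a unique solution $\tilde u\in\calX$. It depends holomorphically on $(\dot a,\dot\kappa)$, and
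\begin{equation}\label{eq:poly}
 \|\tilde u\|_\calX\le C\,(K+\amax+1/\amin)^5,\qquad C=C(\Omega,T,f_{\max}).
\end{equation}
\end{theorem}

The idea is to measure $\tilde u-u$ relative to $u$, with an entropy so steep that its growth like $e^{CKT}$ is harmless.

\begin{proof}
\textsc{The entropy.}
Put $\mu(r):=\cosh(q\min(r,1))$, and define $\Psi$ by $\Psi''=q^2\mu$, $\Psi(0)=1$, $\Psi'(0)=0$. For $V=(z,w)\in\bbC\times(0,\infty)\subset\bbR^3$ let $r=|z|/w$ and $B(V):=w^2\Psi(r)$. Then $B$ is $C^2$ and homogeneous of degree two.

In the direction $\mathrm{i}z$ its Hessian $B''$ has the eigenvalue $\Psi'(r)/r\in[\mu q\tanh q,\ q^2\mu]$. In the variables $(|z|,w)$ it is
\[
 \begin{pmatrix}\Psi''&\Psi'-r\Psi''\\ \Psi'-r\Psi''&2\Psi-2r\Psi'+r^2\Psi''\end{pmatrix}.
\]
For $r\le1$ we have $\Psi=\cosh(qr)$. The determinant is then $2\Psi\Psi''-\Psi'^2\ge q^2\mu^2$, and the trace is at most $4q^2\mu$. For $r\ge1$ the function $\Psi$ is quadratic and the matrix is constant. Hence
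\begin{equation}\label{eq:hess}
 \tfrac14\mu\,\mathrm{Id}\le B''\le4q^2\mu\,\mathrm{Id}.
\end{equation}
Homogeneity gives $B'=B''V$ and $2B=V\cdot B''V$, so
\begin{equation}\label{eq:Bbounds}
 \mu|V|^2\le8B,\qquad |B'|^2\le8q^2\mu B,\qquad |B'|\,|V|\le8qB .
\end{equation}

\textsc{The system.}
Let $\tilde u\in\calX$ be any solution of the perturbed problem. Set $z:=q(\tilde u-u)$ and $w:=u+e^{-K(T-t)}$, so that $e^{-KT}\le w\le2$. With $c_1:=\kappa(1-2u)-f$,
\begin{align*}
 \partial_tz-\nabla\cdot(a\nabla z+\dot a\nabla z+q\dot a\nabla w)&=c_1z+\mathcal R,
 &\mathcal R&:=q\dot\kappa u(1-u)+\dot\kappa(1-2u)z-\tilde\kappa z^2/q,\\
 \partial_tw-\nabla\cdot(a\nabla w)&=c_2w .
\end{align*}
Here $c_2$ is a convex combination of $\kappa(1-u)-f$ and $K$, so $c_1\le c_2\le K$. Also $|\mathcal R|\le2K(q\varepsilon+|z|/q)|V|$.

\textsc{Entropy inequality.}
Let $E(t):=\int_\Omega B(V)\,\rd\bsx$ and $D(t):=\int_\Omega\mu|\nabla V|^2\,\rd\bsx$. Since $B''$ is bounded and continuous on $\{w\ge e^{-KT}\}$, mollification in time shows that $E$ is absolutely continuous, with $E'=\langle\partial_tV,B'(V)\rangle$.

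The flux in the system differs from $a\nabla V$ by at most $2q\varepsilon a|\nabla V|$. By \eqref{eq:hess}, the diffusion terms contribute at most $-(\frac14-8q^3\varepsilon)\amin D=-\amin D/8$ to $E'$. For the other terms, $\partial_zB\cdot z\ge0$ and \eqref{eq:Bbounds} give
\[
 B'\cdot(c_1z,c_2w)=2c_2B-(c_2-c_1)\,\partial_zB\cdot z\le2KB,\qquad
 |B'|\,|\mathcal R|\le KB+16K|z|B .
\]
Put $Y:=B(V)^{1/2}$. If $r\le1$ then $|z|\le2$. If $r>1$ then $|z|^2\le8B/\cosh q$. Thus $|z|\le2+4e^{-q/2}Y$ everywhere. Moreover $|\nabla Y|^2\le2q^2\mu|\nabla V|^2$ by \eqref{eq:Bbounds}. Using $\|Y\|_3^3\le\|Y\|_2\|Y\|_4^2$ we arrive at
\[
 E'+\frac{\amin}8D\le35KE+64K\theta_1^2e^{-q/2}E^{1/2}(E+2q^2D),\qquad E(0)\le4|\Omega| .
\]
Let $E_*:=5|\Omega|e^{36KT}$. We fix $C_0$ so large that
\[
 64K\theta_1^2e^{-q/2}E_*^{1/2}\le\min\big(1,\amin/(16q^2)\big)\qquad\mbox{and}\qquad e^{-q}E_*\le|\Omega| .
\]
As long as $E\le E_*$ we then have $E'\le36KE$, and so $E\le\frac45E_*$. By continuity $E\le E_*$ on all of $I$. Therefore $\|z(\cdot,t)\|_2\le6|\Omega|^{1/2}$ and $\|\tilde u(\cdot,t)\|_2\le7|\Omega|^{1/2}$.

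\textsc{Bound in $\calX$.}
Test the equation with the conjugate of $\tilde u$. The last bound, \eqref{eq:sob} and Young's inequality give
\[
 \frac{\rd}{\rd t}\|\tilde u\|_2^2+\amin\|\nabla\tilde u\|_2^2\le CK\big(1+\|\nabla\tilde u\|_2^{3/2}\big)
 \le\frac{\amin}2\|\nabla\tilde u\|_2^2+CK+\frac{CK^4}{\amin^3}.
\]
The equation also gives $\|\partial_t\tilde u\|_{(H^1)^*}\le C(K+\amax)\|\tilde u\|_{H^1}$. Together these prove \eqref{eq:poly}.

\textsc{Existence and holomorphy.}
The difference of two solutions solves a linear problem of type (B), so solutions are unique. The equation is a continuous polynomial in $(\tilde u,\tilde a,\tilde\kappa)$, and its derivative in $\tilde u$ is invertible by (B). By the implicit function theorem, the admissible $(\dot a,\dot\kappa)$ for which a solution exists form an open set, on which $\tilde u$ is holomorphic.

This set is also relatively closed. Indeed, along a convergent sequence of coefficients the solutions are bounded by \eqref{eq:poly}, and (B) applied to their differences shows that they form a Cauchy sequence. The set contains $(0,0)$ by (A), so it contains all admissible perturbations.
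\end{proof}

\subsection{Bounds on the derivatives}

\begin{corollary}[parametric regularity]\label{cor:der}
Let $\bsnu$ be a multiindex of order $n\ge0$, and let $0^0:=1$. There are $C$ and $\rho$, independent of $s$, $\bsy$ and $\bsnu$, such that
\begin{align}
 \|\partial^\bsnu_\bsy u_s^\bsy\|_\calX&\le C(\rho n)^n\bsbeta^\bsnu&&\mbox{in the uniform model},\label{eq:der-u}\\
 \|\partial^\bsnu_\bsy u_s^\bsy\|_\calX&\le C(\rho n)^n\bsbeta^\bsnu\exp\Big((3n+5)\sum_{j\le s}\beta_j|y_j|\Big)&&\mbox{in the lognormal model}.\label{eq:der-l}
\end{align}
\end{corollary}

\begin{proof}
Replace $\bsy$ by $\bsy+\boldsymbol\zeta$ with $\boldsymbol\zeta$ complex and $\sum_j\beta_j|\zeta_j|\le r$. Theorem~\ref{thm:holo} applies if $r=\frac12\varepsilon\min(1,\amin)$ in the uniform model, and if $r=\varepsilon/2$ in the lognormal model. In the latter, $K+\amax+1/\amin\le Ce^\sigma$ with $\sigma=\sum_{j\le s}\beta_j|y_j|$, so $r\ge ce^{-3\sigma}$. Now apply Cauchy's estimate with the radii $\nu_jr/(n\beta_j)$, and use $\nu_j!\le\nu_j^{\nu_j}$.
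\end{proof}

\section{QMC error analysis for uniform random fields}\label{sec:unif}

\subsection{Digital nets from Goppa codes}

We treat the binary digits of the $y_j$ as the variables. Enumerate the pairs $(j,i)\in\bbN^2$ by an index $k=k(j,i)$ so that $b_k:=2^{-i-1}\beta_j$ is nonincreasing. For $\bst\in[-1,1]^\bbN$ put
\[
 y_j(\bst):=\sum_{i\ge1}2^{-i-1}t_{k(j,i)},\qquad F(\bst):=u_s^{\bsy(\bst)} .
\]
If the $t_k$ are independent fair signs, then $\bsy(\bst)$ is uniform on $U$. The function $F$ is continuous in the product topology, and \eqref{eq:der-u} gives
\begin{equation}\label{eq:der-t}
 \|\partial_\bst^\bsnu F\|_\calX\le C(\rho|\bsnu|)^{|\bsnu|}\,\bsb^\bsnu .
\end{equation}
If $\bsbeta\in\ell^p$ then $\bsb\in\ell^p$, and so $b_k\le Ck^{-1/p}$.

Below, $S$ runs over the finite subsets of $\bbN$. For a nonnegative sequence $\boldsymbol\gamma\in\ell^r$ with $r<1$ we have
\begin{equation}\label{eq:sum}
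 \sum_S\Big(|S|^{|S|}\prod_{k\in S}\gamma_k\Big)^r\le\sum_{n\ge0}\frac{n^{nr}\|\boldsymbol\gamma\|_{\ell^r}^{nr}}{n!}<\infty ,
\end{equation}
and hence the sum also converges without the exponent $r$.

Let $N=2^m$. List the irreducible polynomials in $\bbF_2[x]$ of degree \emph{different from} $m$ as $P_1,P_2,\dots$, with nondecreasing degrees $d_k$. Choose an irreducible \emph{modulus} $g\in\bbF_2[x]$ of degree $m$. Let $\bsc_k\in\bbF_2^m$ be the coefficient vector of $P_k'P_k^{-1}\bmod g$, where the prime denotes the formal derivative. Our rule is
\begin{equation}\label{eq:net}
 Q_g(u_s):=\frac1N\sum_{\boldsymbol v\in\bbF_2^m}F\big(((-1)^{\boldsymbol v\cdot\bsc_k})_{k\ge1}\big).
\end{equation}
Its nodes form a digital net in base $2$, and the $j$th generating matrix has rows $\bsc_{k(j,1)},\bsc_{k(j,2)},\dots$. A digital shift multiplies each $t_k$ by a fixed sign.

\begin{theorem}[QMC error bound]\label{thm:net}
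In the uniform model let $\bsbeta\in\ell^p$ with $p\in(0,1)$. For every $m\ge1$, at least half of the irreducible moduli $g$ of degree $m$ satisfy
\[
 \|\bbE[u_s]-Q_g(u_s)\|_\calX\le C_\delta\,N^{-(2/p-1)+\delta}\qquad\mbox{for all }\delta>0\mbox{ and }s\le\infty .
\]
The good moduli can be specified in terms of $\bsbeta$ and $\rho$ alone. The bound holds after any digital shift, and hence also for the root-mean-square error of the unbiased, randomly shifted rule.
\end{theorem}

\begin{proof}
\textsc{Walsh expansion.}
For independent fair signs $t_k$ let $\widehat F(S):=\bbE[F(\bst)\prod_{k\in S}t_k]$. Averaging against $t_k$ gives $\frac12\int_{-1}^1\partial_{t_k}F\,\rd t_k$. So \eqref{eq:der-t} yields
\[
 \|\widehat F(S)\|_\calX\le C\alpha_S,\qquad \alpha_S:=|S|^{|S|}\prod_{k\in S}\rho b_k .
\]
By \eqref{eq:sum} the Walsh series converges absolutely, and by continuity it equals $F$ on $\{\pm1\}^\bbN$. The rule \eqref{eq:net} annihilates $\prod_{k\in S}t_k$ unless $\sum_{k\in S}\bsc_k=\bszero$. Hence, with or without a shift, the error is at most $Ce(g)$, where
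\[
 e(g):=\sum_{S\in\mathcal C_g}\alpha_S,\qquad \mathcal C_g:=\Big\{S\ne\emptyset:\sum_{k\in S}\bsc_k=\bszero\Big\}.
\]

\textsc{The dual code.}
Let $P_S:=\prod_{k\in S}P_k$, of degree $d(S):=\sum_{k\in S}d_k$. Since $P_S'/P_S=\sum_{k\in S}P_k'/P_k$, a nonempty $S$ lies in $\mathcal C_g$ exactly when $g$ divides $P_S'$. We have $P_S'\ne0$, because $P_S$ is squarefree and not constant. In characteristic two a derivative contains only even powers of $x$, so $P_S'$ is a square in $\bbF_2[x]$. Therefore
\[
 S\in\mathcal C_g\quad\Longrightarrow\quad g^2\mbox{ divides }P_S' .
\]
This forces $d(S)>2m$, and for a given $S$ it can hold for at most $d(S)/(2m)$ moduli.

There are at least $2^n/(2n)$ irreducible polynomials of each degree $n$. So $S\in\mathcal C_g$ for a fraction at most $d(S)/N$ of the moduli. For $0<\tau<1/p-1$, the mean of $e(g)$ over all moduli is thus at most
\begin{equation}\label{eq:mean}
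 \frac1N\sum_{d(S)>2m}d(S)\,\alpha_S\le N^{-1-2\tau}\sum_Sd(S)\,2^{\tau d(S)}\alpha_S .
\end{equation}

\textsc{Summation.}
If $d_k\ge3$, then all irreducible polynomials of one of the degrees $d_k-1$, $d_k-2$ precede $P_k$. Hence $2^{d_k}\le8kd_k$, and so $2^{d_k}\le C_\eta k^{1+\eta}$ for every $\eta>0$, uniformly in $m$. Also $d(S)\le C_\eta2^{\eta d(S)}$. The last sum in \eqref{eq:mean} is therefore at most $C_\eta\sum_S|S|^{|S|}\prod_{k\in S}\gamma_k$, with
\[
 \gamma_k=C_\eta\,k^{-1/p+(\tau+\eta)(1+\eta)} .
\]
For small $\eta$ this sequence lies in $\ell^r$ for some $r<1$, and \eqref{eq:sum} applies. At least half of the moduli have $e(g)$ at most twice its mean. Letting $\tau$ approach $1/p-1$ completes the proof.
\end{proof}

The gain over the rate $1/p$ comes from the square: with $m$ parity checks the code excludes all $S$ with $d(S)\le2m$. Only \eqref{eq:der-u} was used, so the theorem applies equally to affine-parametric linear problems such as those of \cite{DKLNS}.

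\subsection{Randomization with signed weights}

\begin{theorem}[randomized error bound]\label{thm:random}
In the uniform model let $\bsbeta\in\ell^p$ with $p\in(0,1)$. For every $N$ there is an unbiased randomized rule $Q$, with at most $N$ nodes on average, such that $\err(Q,u_s)\le CN^{-(2/p-1/2)}$ for all $s\le\infty$.
\end{theorem}

\begin{proof}
Let $A_k$ average over $t_k=\pm1$, and let $Z_k$ set $t_k=0$. Define
\[
 \Delta_S:=\prod_{k\in S}(A_k-Z_k)\prod_{k\notin S}Z_k\,F,
\]
which uses $3^{|S|}$ nodes. Since $(A_k-Z_k)F=\frac12\int_{-1}^1(1-|t_k|)\,\partial_{t_k}^2F\,\rd t_k$, the bound \eqref{eq:der-t} gives
\[
 \|\Delta_S\|_\calX\le C\sigma_S,\qquad \sigma_S:=\Big(|S|^{|S|}\prod_{k\in S}2\rho b_k\Big)^2 .
\]
By \eqref{eq:sum}, $\Sigma:=\sum_S3^{|S|}\sigma_S^{p/2}$ is finite. The sum of $\Delta_S$ over $S\subset\{1,\dots,n\}$ equals $\prod_{k\le n}A_k\prod_{k>n}Z_kF$, so $\sum_S\Delta_S=\bbE[u_s]$ by continuity.

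Put $\lambda:=N/\Sigma$. Select each $S$ independently with probability $\pi_S:=\min(1,\lambda\sigma_S^{p/2})$, and let $Q(u_s)$ be the sum of $\Delta_S/\pi_S$ over the selected sets. This rule is unbiased and has at most $\lambda\Sigma=N$ nodes on average. If $\pi_S<1$ then $\sigma_S<\lambda^{-2/p}$. Hence
\[
 \err(Q,u_s)^2\le C\sum_{\pi_S<1}\frac{\sigma_S^2}{\pi_S}
 =\frac C\lambda\sum_{\pi_S<1}\sigma_S^{p/2}\sigma_S^{2-p}\le C\,\Sigma\,\lambda^{1-4/p}.\qedhere
\]
\end{proof}

\subsection{Lower bounds}

We use the quantity of interest from the experiments of \cite{GKNPSW}, namely $G(u):=\int_\Omega u(\bsx,T)\,\rd\bsx$.

\begin{theorem}[optimality]\label{thm:lower}
Let $\bsbeta$ be nonincreasing. There are data $u_0,f,\psi_0,\xi_0$ for the uniform model, and $c>0$, such that for all $N$ and $s\ge8N$:
\begin{itemize}
\item[(a)] every deterministic rule with at most $N$ nodes has $\sup\err(Q,G(u_s))\ge cN\beta_{4N}^2$;
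\item[(b)] every rule with at most $N$ nodes on average has $\sup\err(Q,G(u_s))\ge c\sqrt N\,\beta_{8N}^2$.
\end{itemize}
The suprema are over all $(\xi_j)_{j\ge1}$ with $\|\xi_j\|_\infty\le\beta_j$.
\end{theorem}

Taking $\beta_j=(j\log^2(j+1))^{-1/p}$ shows that the exponents $2/p-1$ and $2/p-1/2$ cannot be increased.

\begin{proof}
Let $a=1$, $f=0$ and $\xi_0=\sum_j\beta_j$, and let $u_0$ be a positive constant. For $\bstheta\in[-r,r]^n$ with $r=\beta_{2n}$, put $\xi_{2j}\equiv\theta_j$ for $j\le n$ and let all other $\xi_j$, $j\ge1$, vanish. Write $\bsy$ for $(y_2,y_4,\dots,y_{2n})$. The PDE reduces to the logistic equation, so $G(u_s^\bsy)=\phi(\bstheta\cdot\bsy)$ with
\[
 \phi(x)=|\Omega|\big(1+(1/u_0-1)e^{-(\xi_0+x)T}\big)^{-1},\qquad|x|\le\xi_0/2 .
\]
For small $u_0$ we have $\phi''\ge c$ on this interval. The signed error is
\[
 e(\bstheta):=\bbE[\phi(\bstheta\cdot\bsy)]-\sum_iw_i\,\phi(\bstheta\cdot\bsy^{(i)}).
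\]

\textsc{Deterministic rules.}
Take $n=2N$, and let $\bstheta$ be an extreme point of the polytope $\{\bstheta\in[-r,r]^n:\bstheta\cdot\bsy^{(i)}=0\mbox{ for all }i\}$. At least $N$ of its coordinates equal $\pm r$. Therefore $e(\bstheta)-e(\bszero)\ge\frac c2\bbE(\bstheta\cdot\bsy)^2\ge cNr^2/24$, which proves (a).

\textsc{Randomized rules.}
Take $n=4N$. With probability at least $\frac12$ there are at most $2N$ nodes. Fix such a realization, and let $\Pi$ be the orthogonal projection onto the complement of their span, so $\tr\Pi\ge2N$. Then
\[
 \Pi:\nabla^2e(\bstheta)=\bbE\big[\phi''(\bstheta\cdot\bsy)\,|\Pi\bsy|^2\big]\ge c\,\tr\Pi/12 .
\]
Let $\pi(\bstheta)=\prod_j\chi(\theta_j)$, where $\chi$ is the probability density on $[-r,r]$ proportional to $(1-\theta^2/r^2)^4$. Under $\pi$, the functions $\partial_i\partial_j\pi/\pi$ with $i\le j$ are orthogonal and have $L^2$ norm at most $Cr^{-2}$. Two integrations by parts give
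\[
 c\,\tr\Pi/12\le\int e\;(\Pi:\nabla^2\pi)\,\rd\bstheta\le Cr^{-2}(\tr\Pi)^{1/2}\|e\|_{L^2(\pi)} .
\]
So $\|e\|_{L^2(\pi)}^2\ge c'Nr^4$. Averaging over the realizations and using Fubini's theorem proves (b).
\end{proof}

\section{QMC error analysis for lognormal random fields}\label{sec:logn}

\subsection{Upper bounds}

Let $N$ be prime, and let $\Phi$ be the standard normal distribution function. As in \cite{GKNPSW} we use the shifted lattice rule
\[
 Q_N(u_s):=\frac1N\sum_{i=1}^NF\big((i\bsz/N+\boldsymbol\Delta)\bmod1\big),\qquad F(\bsx):=u_s^{\Phi^{-1}(\bsx)},
\]
with $\boldsymbol\Delta$ uniform on $[0,1]^s$. The generating vector $\bsz$ is chosen as follows. For $\bsh\in\bbZ^s$ put $r(\bsh):=\prod_{j\in\supp\bsh}e^j|h_j|$. Let $\mathcal A$ consist of $\lfloor N/2\rfloor$ nonzero vectors with the smallest values of $r$. Draw $\bsz$ uniformly from those vectors in $\{0,\dots,N-1\}^s$ for which $\bsh\cdot\bsz\not\equiv0\pmod N$ for all $\bsh\in\mathcal A$. The rule does not depend on $\bsbeta$.

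\begin{theorem}[QMC error bound for lognormal fields]\label{thm:log-upper}
In the lognormal model:
\begin{itemize}
\item[(a)] if $\limsup_j\beta_j^{1/j}<1$, then $\err(Q_N,u_s)\le CN^{-1/2-\delta_0}$ for some $\delta_0>0$ and all $s$;
\item[(b)] if $\beta_j^{1/j}\to0$, then $\err(Q_N,u_s)\le C_\delta N^{-1+\delta}$ for all $\delta>0$ and all $s$.
\end{itemize}
In particular, for fixed $s$ the rate in (b) holds for every $\bsbeta$, with a constant depending on $s$.
\end{theorem}

\begin{proof}
\textsc{Fourier coefficients.}
Fix $\tau_0\in(0,\frac12)$ and $0<\eta<\frac12-\tau_0$. Let $\setv\subset\{1,\dots,s\}$ have $n\ge1$ elements, and fix $h_j\ne0$ for $j\in\setv$. In the Fourier coefficient $\widehat F(\bsh)$, integrate by parts in each $y_j$ with $j\in\setv$. This produces $\partial^\setv_\bsy u_s$ and the kernels
\[
 \frac{e^{-2\pi\mathrm ih_j\Phi(y_j)}-1}{2\pi\mathrm ih_j},\quad\mbox{of modulus at most}\quad
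 \min\big(|h_j|^{-1},e^{-y_j^2/2}\big)\le|h_j|^{-1+\eta}e^{-\eta y_j^2/2}.
\]
Boundary terms vanish by \eqref{eq:der-l}. Use Parseval's identity in the other variables, Minkowski's inequality, \eqref{eq:der-l}, and the bound $\bbE e^{t|y|}\le e^{t+t^2/2}$ for standard normal $y$. We obtain
\begin{equation}\label{eq:four}
 \sum_{(h_j)_{j\notin\setv}}\|\widehat F(\bsh)\|_\calX^2\le e^{Cn^2}\prod_{j\in\setv}\beta_j^2|h_j|^{-2+2\eta}.
\end{equation}
Summing over the $h_j$ with $j\in\setv$ gives, with $C_1\ge1$ independent of $\setv$ and $s$,
\begin{equation}\label{eq:four2}
 \sum_{\supp\bsh\supset\setv}\|\widehat F(\bsh)\|_\calX^2\prod_{j\in\setv}|h_j|^{2\tau_0}\le e^{C_1n^2}\prod_{j\in\setv}\beta_j^2 .
\end{equation}

\textsc{A weighted norm.}
Suppose $\beta_j=\calO(e^{-\gamma j})$ with $\gamma>0$. Multiply \eqref{eq:four2} by $e^{-C_1n^2}\prod_{j\in\setv}e^{\gamma j}$ and sum over $\setv$. This shows $\sum_{\bsh\ne\bszero}W(\bsh)\|\widehat F(\bsh)\|_\calX^2\le C$, where
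\[
 W(\bsh):=\max_{\emptyset\ne\setv\subset\supp\bsh}e^{-C_1|\setv|^2}\prod_{j\in\setv}e^{\gamma j}|h_j|^{2\tau_0}.
\]
Let $k=|\supp\bsh|$, so that $k^2/2\le\sum_{j\in\supp\bsh}j\le\log r(\bsh)$.

In case (b) we may take $\gamma=2C_1+1$ and $\setv=\supp\bsh$, which gives $W\ge r^{2\tau_0}$.

In case (a) take $\tau_0=\frac14$, $\gamma\le\frac12$ and $\vartheta=\gamma/(8C_1)$. Let $\setv$ consist of the $\lceil\vartheta k\rceil$ indices with the largest $e^j|h_j|$. The product in $W$ is then at least $r^{\gamma\vartheta}$, while $C_1|\setv|^2\le4C_1\vartheta^2\log r+2C_1$. Hence $W\ge e^{-2C_1}r^{\gamma\vartheta/2}$.

In summary,
\begin{equation}\label{eq:wnorm}
 \sum_{\bsh\ne\bszero}r(\bsh)^{2\tau}\|\widehat F(\bsh)\|_\calX^2\le C
\end{equation}
for some $\tau\in(0,\frac12)$ in case (a), and for every $\tau<\frac12$ in case (b).

\textsc{The lattice rule.}
For $\lambda>1$ we have $\sum_\bsh r(\bsh)^{-\lambda}\le\prod_{j\ge1}(1+2\zeta(\lambda)e^{-\lambda j})<\infty$. So $r(\bsh)\ge c_\lambda N^{1/\lambda}$ for nonzero $\bsh\notin\mathcal A$. The set $\mathcal A$ does not meet $N\bbZ^s$, since the vectors $(h_1,0,\dots,0)$ with $0<|h_1|<N$ have smaller $r$ than any nonzero element of $N\bbZ^s$.

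For $\bsh\notin N\bbZ^s$, exactly a fraction $1/N$ of all $\bsz$ satisfy $\bsh\cdot\bsz\equiv0$. Thus at least half of all $\bsz$ are admissible, and for our random $\bsz$ this congruence has probability at most $2/N$. The mean square error over $\boldsymbol\Delta$ is the sum of $\|\widehat F(\bsh)\|_\calX^2$ over the nonzero $\bsh$ with $\bsh\cdot\bsz\equiv0$. By \eqref{eq:wnorm}, and by \eqref{eq:four} with $|\setv|=1$,
\[
 \err(Q_N,u_s)^2\le\frac2N\sum_{\bszero\ne\bsh\notin\mathcal A}\|\widehat F(\bsh)\|_\calX^2+\sum_{\bszero\ne\bsh\in N\bbZ^s}\|\widehat F(\bsh)\|_\calX^2
 \le CN^{-1-2\tau/\lambda}+CN^{-2+2\eta}.
\]
This proves (a) and (b). For fixed $s$, the terms with $j>s$ may be deleted, and then (b) applies.
\end{proof}

\subsection{Exponential decay is necessary}

\begin{theorem}[no gain over Monte Carlo]\label{thm:log-lower}
Let $\bsbeta$ be nonincreasing with $\limsup_j\beta_j^{1/j}=1$, for example $\beta_j=j^{-\alpha}$ with any $\alpha>1$. In the lognormal model let $\Omega=(0,1)^d$, $f=0$ and $\psi_j=0$ for $j\ge1$, and let $\psi_0,\xi_0\ge0$ be constants. There is an initial condition $u_0$ with the following property.

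Let $(Q_{N,s})_{N,s}$ be any family of rules, random or not, with at most $N$ nodes and $\sum_i|w_i|\le N^A$ for a fixed $A$. Then there are time-independent $\xi_j$, with $\xi_j=0$ for odd $j$ and $\|\xi_j\|_\infty=\beta_j$ for even $j$, and a bounded linear functional $G$ on $L^2(\Omega\times I)$, such that
\[
 \limsup_{N\to\infty}\ N^{1/2+\delta}\,\sup_s\,\err(Q_{N,s},G(u_s))=\infty\qquad\mbox{for every }\delta>0 .
\]
\end{theorem}

Since $0\le u_s\le1$, Monte Carlo has error $\calO(N^{-1/2})$ for every such $G$. Our argument has three parts.
\begin{enumerate}
\item When $\kappa$ is large, two sharp fronts race into a healthy gap. The arrival time is that of the faster one, so it has a kink as a function of the ratio of their speeds.
\item The size of $\kappa$ needed to make the kink sharp enough occurs with probability $N^{-o(1)}$.
\item A kink in an unknown direction, among sufficiently many variables, cannot be integrated faster than by Monte Carlo.
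\end{enumerate}
We begin with lemmas for the first and third parts.

\begin{lemma}[two fronts]\label{lem:front}
Let $0<\epsilon\le10^{-3}$ and $R=\epsilon^{-2}$. Let $0\le u\le1$ solve $u_t=u_{xx}+\kappa(x)u(1-u)$ weakly on $(-2R,2R)\times(0,R/2)$, with bounded $\kappa\ge0$. Assume $u(x,0)=0$ for $|x|<R$ and $u(x,0)=1$ otherwise. Put $\mathcal D:=[-1,1]\times[(1-3\epsilon)R/2,(1-2\epsilon)R/2]$.
\begin{itemize}
\item[(a)] If $\kappa\le1$, then $u\le2e^{-1/\epsilon}$ on $\mathcal D$.
\item[(b)] If $\kappa\ge\frac12$, and $\kappa\ge1+70\epsilon$ on $(-2R,0)$ or on $(0,2R)$, then $u\ge1-2\epsilon$ on $\mathcal D$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the comparison principle, which follows by testing with the positive part of a difference. For (a), $e^{2t-R}(e^x+e^{-x})$ is a supersolution on $(-R,R)$, and it exceeds $1$ at $x=\pm R$.

For (b), assume by symmetry that the faster side is the left, and put $h=1/\epsilon$. For $\mu\ge0$, $b>0$ and $0<A(t)\le1$ consider
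\[
 \underline u=A(t)\,e^{-\mu(\zeta+b)}\cos\frac{\pi\zeta}{2b}\quad\mbox{on }|\zeta|<b,\qquad\zeta=x-x_0-2\mu t .
\]
It satisfies $\underline u\le A$ and $\underline u_t-\underline u_{xx}=(A'/A+\mu^2+\pi^2/(4b^2))\,\underline u$, and it vanishes at $\zeta=\pm b$. So if it starts below $u$, it stays below $u$ as long as $A'/A+\mu^2+\pi^2/(4b^2)\le\kappa(1-A)$ on its support. We apply this three times in succession.

First take $b=h$, $A=\epsilon$, $\mu=1+30\epsilon$, and move the center from $-R-h$ to $-h$. This takes time at most $(1-29\epsilon)R/2$ and yields $u\ge e^{-4h}$ on $|x+h|\le h/2$.

Next take $b=h/2$, $A=e^{-4h}$, $\mu=\frac12$, and move the center to $0$. This takes time $h$ and yields $u\ge e^{-5h}$ on $|x|\le h/4$.

Finally take $b=h/4$, $\mu=0$, and let $A$ solve $A'=A(\frac12(1-A)-4\pi^2\epsilon^2)$ starting from $e^{-5h}$. From time $12h$ onwards $A\ge1-\epsilon$, and then $u\ge(1-\epsilon)\cos(2\pi\epsilon)\ge1-2\epsilon$ on $[-1,1]$.

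The total time used is at most $(1-29\epsilon)R/2+13h=(1-3\epsilon)R/2$.
\end{proof}

\begin{lemma}[radial and ridge functions]\label{lem:ridge}
Let $n\ge3$ be odd and $N\ge1$. There is an even $\ell$ with $2\le\ell\le2+2n(2N)^{2/(n-1)}$ such that the following holds. Let $m:\bbR^n\to\bbR$ be bounded and radial, and put $M(v):=\bbE\,m(\bstheta)$ for $\bstheta\sim\mathcal N(\bszero,v\,\mathrm{Id})$. Then for all $v>0$, all $\bsx_i\in\bbR^n$ and all bounded measurable $g_i$,
\[
 \bbE\Big|m(\bstheta)-\sum_{i=1}^Ng_i(\bstheta\cdot\bsx_i)\Big|^2\ge\frac{2^{-n-1}}{nN}\Big(\frac{v^\ell M^{(\ell)}(v)}{\ell!}\Big)^2 .
\]
\end{lemma}

\begin{proof}
\textsc{Choice of $\ell$.}
Write $n=2\nu+1$, and let $\bsomega$ be uniform on the unit sphere. For even $k$,
\[
 \mu_k:=\bbE\,\omega_1^k=\prod_{i=0}^{\nu-1}\frac{2i+1}{k+2i+1}.
\]
Hence $\mu_k\le(n/k)^\nu$, $\mu_{2k}\ge2^{-\nu}\mu_k$ and $\mu_{k+2}\ge\mu_k/n$. Let $\ell$ be the least even integer with $\mu_\ell\le2^{-\nu-1}/N$. It has the stated size, and
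\begin{equation}\label{eq:mu}
 N\mu_\ell^2\le\mu_{2\ell}/2,\qquad\mu_{2\ell}\ge2^{-n}/(nN).
\end{equation}

\textsc{Hermite projection.}
Let $\gamma_v$ be the density of $\bstheta$. For bounded $\phi$ define the tensor $\mathcal T\phi:=\nabla^{2\ell}(\phi*\gamma_v)(\bszero)$. Bessel's inequality for the Hermite expansion gives, with the Frobenius norm,
\[
 \bbE\,\phi(\bstheta)^2\ge v^{2\ell}\|\mathcal T\phi\|_F^2/(2\ell)! .
\]
For a ridge function $g_i(\bstheta\cdot\bsx_i)$ the tensor is a multiple of $\bsx_i^{\otimes2\ell}$. The tensor $\mathcal Tm$ is symmetric and invariant under the orthogonal group, so it is a multiple of $\mathcal S:=\bbE\,\bsomega^{\otimes2\ell}$. Contracting all indices in pairs and using $\partial_v\gamma_v=\frac12\Delta\gamma_v$, we find $\mathcal Tm=2^\ell M^{(\ell)}(v)\,\mathcal S$.

\textsc{Rank.}
Regard these tensors as matrices acting on $(\bbR^n)^{\otimes\ell}$. The ridge terms then add up to a matrix of rank at most $N$. We have $\|\mathcal S\|_F^2=\mu_{2\ell}$. The nonzero eigenvalues of $\mathcal S$ are those of the integral operator on the sphere with kernel $(\bsomega\cdot\bsomega')^\ell\ge0$, so by Schur's test they are at most $\mu_\ell$. By the Eckart--Young theorem, the squared distance from $\mathcal S$ to the matrices of rank at most $N$ is at least $\mu_{2\ell}-N\mu_\ell^2$. The claim follows from \eqref{eq:mu} and $(2\ell)!\le4^\ell(\ell!)^2$.
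\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log-lower}]
\textsc{Geometry.}
For $k\ge1$ put $\varrho_k=2^{-k-3}$. The \emph{cells} $\Omega_k:=\{\bsx\in\Omega:|x_1-2^{-k}|<2\varrho_k\}$ are disjoint and lie in $\{x_1<3/4\}$. Let $u_0=0$ where $|x_1-2^{-k}|<\varrho_k$ for some $k$, and let $u_0=1$ elsewhere. The diffusion coefficient is the constant $a=\psi_0+1$. All $\xi_j$ will depend on $x_1$ only, and hence $u$ will depend only on $x_1$ and $t$.

Put $\xi_1=0$, $\xi_2\equiv\beta_2$ and $s_0=2$. At stage $k$ we define $\xi_j$ for $s_{k-1}<j\le s_k$, vanishing on all cells except $\Omega_k$. We also find $N_k\ge k^k$ and a functional $G_k$ of norm one with
\begin{equation}\label{eq:stage}
 \err(Q_{N_k,s_k},G_k(u_{s_k}))\ge N_k^{-1/2-1/k}.
\end{equation}
Later stages do not affect $u_{s_k}$. The continuous seminorms $G\mapsto N_k^{1/2+2/k}\err(Q_{N_k,s_k},G(u_{s_k}))$ then have norms at least $k$, and the uniform boundedness principle supplies $G$. It remains to carry out stage $k$.

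\textsc{Parameters.}
Let $n\to\infty$ through odd integers with $\log(1/\beta_{4n})=o(n)$, which is possible by the hypothesis on $\bsbeta$. Constants and $o(\cdot)$ terms below may depend on $k$. Put
\[
 \varsigma:=\min\big(\sqrt n,\ n/\log(2+1/\beta_{4n})\big)\to\infty,\qquad N:=\lceil e^{n^2/\varsigma}\rceil,\qquad L:=\log N .
\]
Then $n=o(L)$, and both $\log(1/\beta_{4n})$ and $L/n$ are $o(\sqrt L)$. With $\ell$ from Lemma~\ref{lem:ridge}, it follows that
\[
 X:=\max(L,\ell,1/\beta_{4n})\quad\mbox{satisfies}\quad X\ge n\quad\mbox{and}\quad\log X=o(\sqrt L).
\]
Put $\epsilon:=X^{-10}$ and $\Lambda:=\epsilon^{-2}/\varrho_k$, and define $\tau$ by $\xi_0+e^\tau=a\Lambda^2$. Then $\tau\to\infty$ and $\tau=\calO(\log X)$. Consequently
\[
 p_0:=\bbP(\beta_2y_2>\tau)=e^{-\calO(\tau^2)}=N^{-o(1)} .
\]

\textsc{The kink.}
Let $s=4n$ and $J=\{2n+2,2n+4,\dots,4n\}$. For $\bstheta\in\bbR^J$ and $j\in J$, put $\xi_j=\theta_j\operatorname{sgn}(x_1-2^{-k})$ on $\Omega_k$ and $\xi_j=0$ elsewhere. Let the other new $\xi_j$ vanish. On the two halves of $\Omega_k$ we then have
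\[
 \kappa=\xi_0+\exp(\beta_2y_2\pm z),\qquad z:=\bstheta\cdot\bsy_J .
\]
In the variables $\Lambda(x_1-2^{-k})$ and $a\Lambda^2t$ we are in the setting of Lemma~\ref{lem:front}, with reaction rate $\kappa/(a\Lambda^2)$. Its time interval lies within $I$ for large $n$.

Let $G_0(u)$ be the mean of $u$ over the region corresponding to $\mathcal D$. The norm of $G_0$ on $L^2(\Omega\times I)$ is $X^{\calO(1)}=N^{o(1)}$. We can write $G_0(u_s^\bsy)=F(z,\bsy')$, where $\bsy'$ collects the variables outside $J$ and $0\le F\le1$. For $|z|\le1/X$ and large $n$, Lemma~\ref{lem:front} gives
\[
 F\le2e^{-1/\epsilon}\ \mbox{ if }\ \beta_2y_2+|z|\le\tau,\qquad
 F\ge1-2\epsilon\ \mbox{ if }\ \beta_2y_2+|z|\ge\tau+100\epsilon .
\]
On $[\tau-1/X,\tau+1/X]$ the density of $\beta_2y_2$ lies between $c\tau p_0$ and $C\tau p_0$. Also $e^{-1/\epsilon}=o(\epsilon p_0)$. So the mean $\overline F(z)$ of $F$ over $\bsy'$ satisfies
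\begin{equation}\label{eq:kink}
 \big|\overline F(z)-\bbP(\beta_2y_2>\tau-|z|)\big|\le C\epsilon\tau p_0\qquad\mbox{for }|z|\le1/X .
\end{equation}

\textsc{A large derivative.}
The exact integral $m(\bstheta):=\bbE_\bsy[G_0(u_s)]$ is a radial function of $\bstheta$. In the notation of Lemma~\ref{lem:ridge}, $M(v)=\bbE\,\overline F(\sqrt v\,W)$, where $W$ is the inner product of two independent standard normal vectors in $\bbR^n$. We have $\bbE|W|\ge2/\pi$. From $\bbE e^{tW}=(1-t^2)^{-n/2}$ with $t=(2n)^{-1/2}$ we get $\bbP(|W|>X^2)\le1/N=o(\epsilon p_0)$.

Put $v_0=X^{-6}$ and $v_1=X^{-18}$. Using \eqref{eq:kink} on the event $|W|\le X^2$, we obtain for large $n$
\begin{equation}\label{eq:M}
 0\le M\le3p_0\ \mbox{ on }(0,v_0],\qquad
 M(4v_1)-M(v_1)\ge c\tau p_0\sqrt{v_1}-C\epsilon\tau p_0\ge c'p_0X^{-9}.
\end{equation}
We claim that
\begin{equation}\label{eq:bigder}
 v^\ell|M^{(\ell)}(v)|/\ell!\ge p_0X^{-11}\qquad\mbox{for some }v\in[v_1,v_0].
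\end{equation}
Suppose not, and let $P$ be the Taylor polynomial of $M$ at $v_0$ of degree $\ell-1$. For $v\in[v_1,v_0]$,
\[
 |M(v)-P(v)|\le\ell\,p_0X^{-11}\int_v^{v_0}\Big(1-\frac vt\Big)^{\ell-1}\frac{\rd t}t\le12\,p_0X^{-10}\log X .
\]
Thus $|P|\le4p_0$ on $[v_1,v_0]$. Markov's polynomial inequality gives $|P'|\le8\ell^2p_0/(v_0-v_1)\le9p_0X^8$ there. It follows that $M(4v_1)-M(v_1)=\calO(p_0X^{-10}\log X)$, contradicting \eqref{eq:M}.

\textsc{Choice of the fields.}
Let $\bstheta\sim\mathcal N(\bszero,v\,\mathrm{Id})$ with $v$ from \eqref{eq:bigder}. For each realization of the rule,
\[
 Q_{N,s}(G_0(u_s))=\sum_iw_i\,F\big(\bstheta\cdot\bsy_J^{(i)},(\bsy^{(i)})'\big)
\]
is a sum of at most $N$ bounded ridge functions of $\bstheta$. Lemma~\ref{lem:ridge} and Fubini's theorem give
\[
 \bbE_\bstheta\,\err(Q_{N,s},G_0(u_s))^2\ge\frac{2^{-n-1}}{nN}\,p_0^2X^{-22}=N^{-1-o(1)} .
\]
The event $\max_j|\theta_j|>\beta_{4n}$ has probability at most $2ne^{-X^4/2}$, and the error never exceeds $1+N^A$. Since $X\ge\log N$, this event contributes negligibly. So there is $\bstheta$ with $|\theta_j|\le\beta_j$ for which the error is at least $N^{-1/2-o(1)}$. Normalizing $G_0$ and taking $n$ large gives \eqref{eq:stage} with strict inequality.

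Finally, set each new $\xi_j$ with even $j$ equal to $\beta_j$ on a thin slab in $\{x_1>3/4\}$, so that $\|\xi_j\|_\infty=\beta_j$. As the slab shrinks, the solution converges in $L^2(\Omega\times I)$ for each $\bsy$, by the energy estimate and Gr\"onwall's inequality. By dominated convergence, \eqref{eq:stage} persists for a sufficiently thin slab.
\end{proof}

\section{Conclusions}\label{sec:concl}

For uniform fields, the optimal dimension-independent exponents for this model are $2/p-1$ for deterministic rules and $2/p-1/2$ for randomized rules. The first is reached, up to $\delta$, by digital nets. For lognormal fields with nonincreasing $\bsbeta$, an exponent above $1/2$ is attainable uniformly in the dimension exactly when $\bsbeta$ decays exponentially.

We have not shown that $2/p-1/2$ can be reached with equal weights. We also give no fast deterministic search for a good modulus in Theorem~\ref{thm:net}, although a random one succeeds with probability at least one half. Theorem~\ref{thm:log-lower} uses specially constructed fields and a space-time functional. It rules out a general theorem in terms of $\bsbeta$, but it does not assert slow convergence for the particular Mat\'ern fields and final-time functional in the experiments of \cite{GKNPSW}. The error from discretizing the PDE is not considered here.

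\end{document}
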